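\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newtheorem{defi}{Definition}[section]
\newtheorem{prob}[defi]{Problem}
\newtheorem{rema}[defi]{Remark}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Local results for Ricci flows which satisfy no pointwise curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a local curvature estimate for Ricci flows which start with bounded
curvature on a possibly collapsed ball. For complete flows, the usual bound
$|\Rm|\le c/t$ is replaced by a sharp bound on the time integral of
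$\sqrt{R_+}$ at the points of one sphere. It follows that a lower bound
$e^{-\ep/T}$ for the volume form at a single time $T$ suffices, and that
curvature enters a regular region with speed at most $\sqrt{\sup R}$, with
optimal constant $1$. Without completeness an upper Ricci bound suffices, but in
dimensions $n\ge3$ even arbitrarily small scalar curvature does not.
\end{abstract}

\section{Local results for Ricci flow on possibly collapsed balls}

A Ricci flow, in the sense of Hamilton \cite{Ha82}, is a smooth family
$(M^n,g(t))_{t\in[0,T]}$ with
\[
\partial_t g=-2\Ric(g),\qquad g(0)=g_0 .
\]
Here $M$ is connected and has no boundary. We write $d_t$, $B_t(x,r)$, $dV_t$ and
$R$ for the distance, balls, volume form and scalar curvature of $g(t)$. A flow
is \emph{complete} if each $g(t)$ is complete; its curvature may be unbounded.
Unless otherwise stated, $C$ and $c$ are positive constants depending only on $n$.

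Simon \cite[Theorem 1.3]{Si} considered a flow on a fixed ball, on which $g_0$
has bounded curvature and is comparable to the Euclidean metric. Assuming
$|\Rm|\le c_0/t$, he proved that $|\Rm|\,d^2\le N$ wherever $d^2\ge Nt$, where
$d$ is the distance to the boundary. Chen \cite[Theorem 3.1]{Ch} removed the
comparison with the Euclidean metric. We study the remaining hypothesis.

\begin{prob}
Suppose that $g_0$ has bounded curvature on a ball whose volume may be
arbitrarily small. How little need one know about the flow in order to bound the
curvature at the centre for a definite time?
\end{prob}

If the ball is not collapsed and the flow is complete, then nothing more is
needed. This is Perelman's pseudolocality theorem \cite[Section 10]{Pe} (see also
\cite{Lu}), which Huang and Peng \cite{HP1,HP2} recently extended to complete
flows of unbounded curvature. On collapsed balls some hypothesis is necessary
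(Remark \ref{cigar}). Kotschwar, Munteanu and Wang \cite{KMW} assume bounded
Ricci curvature. Flower \cite{Fl}, improving on Lee and Tam \cite{LT}, proves a
local maximum principle when $\Ric\le f(t)^2$ with $f$ integrable. Li, Qu, Song
and Wu \cite{LQSW} obtain distance estimates and a backward curvature estimate
for collapsed complete flows with $|R|\le1$ everywhere. Each of these three
results needs a pointwise bound on some curvature in a space-time region. We use
the following quantity instead.

\begin{defi}
For $y\in M$ and $t\in[0,T]$, and with $R_+=\max(R,0)$, let
\[
\Theta(y,t)=\int_0^t\sqrt{R_+(y,s)}\,ds .
\]
\end{defi}

This scales like a length, and it bounds how far the flow can drag the point
$y$. The following theorem says that large curvature cannot reach $x_0$ unless a
point of a surrounding sphere has been dragged all the way to $x_0$. No bound on
the flow is assumed away from that sphere.

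\begin{theo}\label{main}
There are $\beta=\beta(n)\in(0,\frac1{16}]$ and $N_0=N_0(n)$ with the following
property. Let $(M,g(t))_{t\in[0,T]}$ be a Ricci flow with $B_t(x_0,r)\Subset M$
for all $t$, and with $|\Rm(g_0)|\le r^{-2}$ on $B_0(x_0,r)$. Let
$0<\sigma\le\rho\le\beta r$, and assume that
\begin{equation}\label{hyp}
\Theta(y,T)\le\rho-\sigma\qquad\text{whenever } d_0(x_0,y)=\rho .
\end{equation}
Then $|\Rm|(x_0,t)\,\sigma^2\le N_0$ for all $t\le T$ with $\sigma^2\ge N_0t$.
\end{theo}

\begin{proof}
We use Lemmas \ref{cover}, \ref{distance} and \ref{pseudo}, which are proved
below. Let $\beta$ and $V=B_0(x_0,\beta r)$ be as in Lemma \ref{cover}. Let $T'$
be the largest time in $(0,\min(T,\sigma^2/N_0)]$ such that
\begin{equation}\label{boot}
|\Rm|\le 1/t\quad\text{on } B_t(x_0,\sqrt t)\quad\text{for all } t\in(0,T'].
\end{equation}
Apply Lemma \ref{distance}, with $L=r/2$, to the constant curve at a point $y$
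with $d_0(x_0,y)=\rho$. If $N_0$ is large, then for $t\le T'$
\[
d_t(x_0,y)\ge\rho-\Theta(y,t)-C\sqrt{T'}\ge\sigma/2 .
\]
So the connected set $B_t(x_0,\sigma/2)$ misses this sphere, and therefore lies
in $B_0(x_0,\rho)\subset V$. In particular $B_t(x_0,\sigma/4)\Subset V$.

Lift the flow to the covering $\tilde V$ of Lemma \ref{cover}. Geodesics lift,
so $B_t(\tilde x_0,\sigma/4)\Subset\tilde V$ for $t\le T'$. Hence Lemma
\ref{pseudo} applies in $\tilde V$ with radius $c\sigma$. Projecting back, we get
\[
|\Rm|\le C\sigma^{-2}\quad\text{on } B_t(x_0,c\sigma)\quad\text{for } t\le T'.
\]
For large $N_0$ this gives $|\Rm|\le1/(2t)$ on $B_t(x_0,2\sqrt t)$, which is
strictly stronger than \eqref{boot}. Thus $T'=\min(T,\sigma^2/N_0)$, and the
theorem follows.
\end{proof}

The covering used above comes from the theory of collapsing. Combining such
coverings with pseudolocality is a known device; see for example \cite{HKRX}.

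\begin{lemm}\label{cover}
There is $\beta=\beta(n)\in(0,\frac1{16}]$ such that the following holds. If
$B(x_0,r)\Subset(M,g)$ and $|\Rm|\le r^{-2}$ on this ball, then
$V=B(x_0,\beta r)$ has a Riemannian covering $\tilde V$ whose injectivity radius
at a lift $\tilde x_0$ of $x_0$ is at least $cr$.
\end{lemm}

\begin{proof}
Let $r=1$. A conformal change outside $B(x_0,\frac12)$ produces a complete
manifold with $|\Rm|\le C$ \cite[Corollary IV.1.2]{Ho}. By Cheeger, Fukaya and
Gromov \cite[Theorem 1.3]{CFG}, such a manifold has a metric $g'$ with
$\frac12g\le g'\le2g$ and curvature bounded by $C$, for which some neighbourhood
of $B_{g'}(x_0,c)$ has a covering with injectivity radius at least $c$ at a lift
$\tilde x_0$. Restrict this covering to $V$, for small $\beta$, and take the
component of $\tilde x_0$. Then $B_g(\tilde x_0,\beta/2)$ has volume at least
$c$, and \cite[Theorem 4.3]{CGT} bounds the injectivity radius of $g$.
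\end{proof}

Since $\partial_t dV=-R\,dV$, we can replace every bound on the speed of the flow
by a very weak one-sided bound on its height, at one time.

\begin{theo}\label{volume}
There are $\ep=\ep(n)>0$ and $N=N(n)$ with the following property. Let
$(M,g(t))_{t\in[0,T]}$, $T\le\ep$, be a complete Ricci flow with
$|\Rm(g_0)|\le1$ on $B_0(x_0,1)$. If
\begin{equation}\label{vol}
dV_T\ge e^{-\ep/T}\,dV_0
\end{equation}
on the sphere $\{d_0(x_0,\cdot)=\beta\}$, then $|\Rm|(x_0,t)\le N$ for all
$t\in[0,T]$.
\end{theo}

\begin{proof}
Fix $y$ on the sphere. By \eqref{vol}, $\int_0^TR(y,s)\,ds\le\ep/T$. By Lemma
\ref{scalar}, $R\ge-n/(2s)$, and $R(y,s)\ge-C$ as long as
$\Theta(y,s)+\sqrt s\le c$. For such times $t$,
\[
\Theta(y,t)^2\le t\int_0^tR_+(y,s)\,ds
\le t\Big(\frac\ep T+\frac n2\log\frac Tt+Ct\Big)\le C\ep .
\]
For small $\ep$ the condition $\Theta(y,t)+\sqrt t\le c$ therefore persists up to
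time $T$, and $\Theta(y,T)\le\beta/2$. Apply Theorem \ref{main} with $r=1$,
$\rho=\beta$ and $\sigma=\beta/2$.
\end{proof}

Together with uniqueness for flows of bounded curvature \cite{CZ}, this gives a
criterion of Tychonoff type, with no assumption on the injectivity radius.

\begin{coro}\label{unique}
Let $g_0$ be complete with $|\Rm(g_0)|\le1$. A complete Ricci flow of $g_0$ which
satisfies \eqref{vol} on $M$ for a single $T\le\ep$ agrees on $[0,T]$ with Shi's
solution \cite{Shi}.
\end{coro}

If pointwise bounds are available, then Theorem \ref{main} can be iterated
without loss. This gives the exact speed at which curvature can propagate.

\begin{theo}\label{cone}
There is $N=N(n)$ with the following property. Let $(M,g(t))_{t\in[0,T]}$ be a
Ricci flow with $U=B_0(x_0,1)\Subset M$ and $|\Rm(g_0)|\le1$ on $U$. Let
$\phi\ge0$ be non-increasing on $(0,T]$, and put
\[
d(x)=1-d_0(x_0,x),\qquad A(t)=\int_0^t\sqrt{\phi(s)}\,ds<\infty .
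\]
\begin{itemize}
\item[(a)] If the flow is complete and $R\le\phi(t)$ on $U$, then
\[
|\Rm|(x,t)\,\big(d(x)-A(t)\big)^2\le N
\quad\text{whenever } d(x)-A(t)\ge N\sqrt t .
\]
\item[(b)] If $\Ric\le\phi(t)\,g$ on $U$, then, with no completeness assumption,
\[
|\Rm|(x,t)\,d(x)^2\le N\quad\text{whenever } d(x)\ge N\big(A(t)+\sqrt t\big).
\]
\end{itemize}
\end{theo}

\begin{proof}
(a) Let $N_1=16N_0/\beta^2$, and let $N\ge N_1$ be large. Extend $\phi$ as a
constant beyond $T$. The function $a(t)=A(t)+N\sqrt t$ is concave and increasing.
For $D\in(0,1]$ consider the statement
\[
S(D):\quad |\Rm|(x,t)\,(D-A(t))^2\le N_1
\quad\text{if } d(x)\ge D,\ t\le T,\ a(t)\le D .
\]
It holds for small $D$, because $|\Rm|$ is bounded on $\bar U\times[0,T]$. So it
suffices to deduce $S(D)$ from $S(D')$, where $D'=(1-\beta)D$.

Take $(x,t)$ as in $S(D)$, with $t>0$, and put $E=D-A(t)\ge N\sqrt t$. Let
$t'\le t$ be the largest time with $a(t')\le D'$. If $d_0(x,y)=\beta D$, then
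$d(y)\ge D'$, and $S(D')$ gives $|\Rm|(y,s)\le N_1/(N^2s)$ for $s\le t'$. For
large $N$ we get $\Theta(y,t')\le\sqrt t$, and so
\begin{equation}\label{step}
\Theta(y,t)\le \frac EN+A(t)-A(t').
\end{equation}
We claim that
\begin{equation}\label{gain}
\beta D-A(t)+A(t')\ge\beta E/2 .
\end{equation}
This is clear if $t'=t$. Otherwise $a(t')=D'$, and the left side equals
$E-N\sqrt{t'}$. Define $t_D\ge t$ by $a(t_D)=D$. Then $E\ge N\sqrt{t_D}$, and
$t'\le(1-\beta)t_D$ by concavity. Hence $N\sqrt{t'}\le\sqrt{1-\beta}\,E$, which
proves \eqref{gain}.

By \eqref{step} and \eqref{gain}, condition \eqref{hyp} holds at $x$ on $[0,t]$
with $r=D$, $\rho=\beta D$ and $\sigma=\beta E/4$. Also $\sigma^2\ge N_0t$.
Theorem \ref{main} gives $|\Rm|(x,t)\le N_1E^{-2}$, which is $S(D)$.

(b) The shrinking balls lemma \cite[Lemma 3.2]{ST} states that this Ricci bound
implies $B_s(x,d(x)-CA(s))\subset B_0(x,d(x))$. For large $N$ we therefore have
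$B_s(x,d(x)/2)\Subset M$ for all $s\le t$. Moreover
$\Theta(\cdot,t)\le\sqrt n\,A(t)$ on $U$. Apply Theorem \ref{main} with
$r=d(x)/2$ and $2\sigma=\rho=\beta r$.
\end{proof}

\begin{rema}
After scaling, part (b) with $\phi=Cc_0/t$ contains Simon's estimate. If
$|\Rm|\le c_0/t$ and $c_0\ge1$, it gives $|\Rm|\,d^2\le Cc_0^2$ at all times, since
otherwise $t\ge c\,d^2/c_0$. Chen's constant is $e^{Cc_0}$. Both parts allow
$\phi=c_0t^{-p}$ for every $p<2$.
\end{rema}

\begin{rema}\label{cigar}
Hamilton's cigar, times a flat factor, shows that these results are sharp. Let
$s_t$ be the distance to its tip, and scale it so that
\[
R=\lambda^2/\cosh^2(\lambda s_t/2),\qquad
\sinh(\lambda s_t/2)=e^{-\lambda^2t/2}\sinh(\lambda s_0/2).
\]
Put $\eta=3\lambda^{-1}\log\lambda$ and $T=(1+\eta)/\lambda$, choose $x_0$ with
$s_0(x_0)=1+\eta$, and let $\lambda\to\infty$. Then $R(g_0)\le4/\lambda$ on
$B_0(x_0,1)$, but $R(x_0,T)\ge\frac45\lambda^2$. On the other hand:
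\begin{itemize}
\item[(i)] $\Theta(y,T)\le\rho+8/\lambda$ if $d_0(x_0,y)=\rho<1$, and
$A(T)=1+\eta$ for $\phi=\lambda^2$. So neither $\Theta$ in Theorem \ref{main} nor
$A$ in Theorem \ref{cone}(a) can be multiplied by a constant less than $1$.
\item[(ii)] $dV_T\ge e^{-(1+\eta)^2/T}dV_0$. So Theorem \ref{volume} fails if
\eqref{vol} is replaced by $dV_T\ge e^{-c_0/T}dV_0$ with $c_0>1$.
\item[(iii)] $R\le(1+\eta)^2t^{-2}$. So the bound $R\le c_0t^{-2}$ does not
suffice if $c_0>1$.
\end{itemize}
Section \ref{example} shows that the condition $B_t(x_0,r)\Subset M$ cannot be
dropped from Theorem \ref{main}, and that $\Ric$ cannot be replaced by $R$ in
Theorem \ref{cone}(b).
\end{rema}

\begin{rema}
We have not determined the best $\ep$ in Theorem \ref{volume}, nor whether
$R\le c_0t^{-2}$ with $c_0\le1$ gives a local estimate. We also do not know
whether \eqref{vol} can be omitted from Corollary \ref{unique}.
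\end{rema}

\section{Local results for solutions to the heat equation along Ricci flow}

The distance estimate comes from a bound for the speed of solutions to the heat
equation. Bounds of this kind go back to Bamler and Zhang \cite[Lemma 3.1]{BZ}.
For complete flows see \cite[Lemma 3.1]{HP2} and \cite[Lemma 2.1]{LQSW}; the
latter paper also applies them to truncated distance functions. We need a local
version with the optimal constant. The main computation is the evolution of a
weighted scalar curvature, as in \cite{St}.

Write $\Box=\partial_t-\Delta$, $d_t=d_t(x_0,\cdot)$ and
$P_L=\{(x,t):d_t(x)\le L\}$. Throughout this section we assume, for some
$\alpha$ and all $t$, that
\begin{equation}\label{standing}
B_t(x_0,2L)\Subset M,\quad |\Rm|\le\frac\alpha t\ \text{ on } B_t(x_0,\sqrt t),
\quad L\ge C(n,\alpha)\sqrt T .
\end{equation}
Metrics at nearby times are uniformly close on compact sets. Hence
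$\min(d_t,2L)$ is continuous in $(x,t)$, and $P_L$ is compact. By
\cite[Lemma 8.3(a)]{Pe} there is $C_0(n,\alpha)$ such that
$\varrho=d_t+C_0\sqrt t$ satisfies $\Box\varrho\ge0$ in the barrier sense where
$d_t>\sqrt t$. We take $C(n,\alpha)\ge100(C_0+1)$. If $L'\in[L/8,L]$, and $\Psi$
is smooth, non-decreasing and constant on $(-\infty,\frac13]$, then
\begin{equation}\label{cut}
\Box\,\Psi(\varrho/L')\ge-\Psi''/L'^2
\end{equation}
in the barrier sense. We will also use the standard identities
\begin{equation}\label{ids}
\Box R=2|\Ric|^2,\quad \Box|\nabla u|^2=-2|\nabla^2u|^2,\quad
\Box\Delta u=2\langle\Ric,\nabla^2u\rangle,
\end{equation}
where $\Box u=0$. The first lemma is Chen's localisation argument \cite{Ch}.

\begin{lemm}\label{riccati}
Let $L'\in[L/8,L]$ and $\kappa>0$. Let $G$ be smooth on $P_{L'}\cap\{t\ge s\}$,
with $\Box G\le-\kappa G^2$ wherever $G>0$. Then on $P_{L'/2}\cap\{t>s\}$,
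\[
G\le\frac C{\kappa L^2}+\min\Big\{\frac1{\kappa(t-s)},\ \sup G_+(\cdot,s)\Big\}.
\]
\end{lemm}

\begin{proof}
Choose a smooth non-decreasing $\Psi:(-\infty,1)\to[1,\infty)$ which equals $1$
on $(-\infty,\frac34]$ and $(1-x)^{-2}$ near $1$. Then $\Psi''\le C_1\Psi^2$. Let
$\psi(t)$ be either entry of the minimum, so that $\psi'\ge-\kappa\psi^2$. By
\eqref{cut}, the function
$\bar G=\psi+2C_1\kappa^{-1}L'^{-2}\,\Psi(\varrho/L')$ satisfies
$\Box\bar G>-\kappa\bar G^2$. It exceeds $G$ near $t=s$ and near $\varrho=L'$. So
there is no first point at which $G=\bar G$.
\end{proof}

\begin{lemm}\label{heat}
Let $u$ be smooth on $P_L\cap\{t\ge s\}$, with $\Box u=0$, $|u|\le L$, and
$|\nabla u|\le1$ at time $s$. Then on $P_{L/8}\cap\{t>s\}$,
\[
|\nabla u|\le b,\qquad |\partial_tu|\le b\sqrt{R_+}+\frac C{\sqrt{t-s}},
\qquad\text{where } b=1+\frac{CT}{L^2}\le2 .
\]
\end{lemm}

\begin{proof}
The function $G=(7L^2+u^2)|\nabla u|^2$ satisfies
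\[
\Box G\le-2(7L^2+u^2)|\nabla^2u|^2-2|\nabla u|^4+8|u||\nabla^2u||\nabla u|^2
\le-|\nabla u|^4\le-\frac{G^2}{64L^4}.
\]
So Lemma \ref{riccati} gives $|\nabla u|^2\le C$ on $P_{L/2}$. Let $\chi$ be a
smooth non-decreasing function which is $0$ on $(-\infty,\frac13]$ and $1$ on
$[\frac12,\infty)$. By \eqref{cut}, we may compare the subsolution
$|\nabla u|^2$ on $P_{L/2}$ with $1+C\chi(\varrho/L)+C't/L^2$, for a large
$C'(n)$. This gives $|\nabla u|^2\le b$ on $P_{L/4}$.

Now fix constants $v\in\mathbb R$ and $\mu\in(0,1]$, and set
\[
G=-R-2v\Delta u-(1+\mu)v^2\big(b-|\nabla u|^2\big).
\]
By \eqref{ids},
\begin{align*}
\Box G&=-2|\Ric+v\nabla^2u|^2-2\mu v^2|\nabla^2u|^2\\
&\le-\frac{2\mu}n\big((R+v\Delta u)^2+(v\Delta u)^2\big)
\le-\frac\mu n(R+2v\Delta u)^2 .
\end{align*}
On $P_{L/4}$ we have $G\le-(R+2v\Delta u)$, and so $\Box G\le-\frac\mu nG^2$
wherever $G>0$. Lemma \ref{riccati}, for both signs of $v$, gives
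\[
2|v||\Delta u|\le R+(1+\mu)bv^2+\frac C{\mu(t-s)}\qquad\text{on } P_{L/8}.
\]
This holds for all $v$ and $\mu$. At a given point choose $v>0$ with
$v^2=R_++(t-s)^{-1}$, and $\mu=v^{-1}(t-s)^{-1/2}$. Then
$|\Delta u|\le\frac{1+b}2v+C(t-s)^{-1/2}$, as required.
\end{proof}

\begin{lemm}\label{distance}
Assume \eqref{standing} with $\alpha=1$. For every absolutely continuous curve
$\gamma:[s,t]\to M$,
\[
\min\Big\{d_s(\gamma(s)),\frac L8\Big\}\le d_t(\gamma(t))
+\int_s^t\big(|\gamma'|+\sqrt{R_+}\big)+C\sqrt T .
\]
The integrand at time $t'$ is evaluated at $\gamma(t')$ with respect to $g(t')$.
\end{lemm}

\begin{proof}
Call the left side $m$, and the integral $J$. We may assume that
$d_t(\gamma(t))<m$. Replacing $s$ by the last time at which $\gamma$ has distance
$m$ from $x_0$, we may also assume that $d_s(\gamma(s))=m$ and that $\gamma$ lies
in $P_m$.

Choose a smooth domain $\Omega\Subset M$ with $P_L\subset\Omega\times[0,T]$.
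Solve $\Box u=0$ on $\Omega\times[s,T]$ with zero boundary values. As initial
data take a smooth, compactly supported function with values in $[0,L]$ and
$|\nabla u|\le1$, which differs from $(L/2-d_s)_+$ by at most $\sqrt T$. We have
$R(x_0,t')\le C/t'$, so Lemma \ref{heat} gives
\begin{align*}
u(x_0,s)-u(x_0,t)&\le C\sqrt T,\\
u(x_0,t)-u(\gamma(t),t)&\le b\,d_t(\gamma(t)),\\
u(\gamma(t),t)-u(\gamma(s),s)&\le bJ+C\sqrt T .
\end{align*}
The left sides add up to at least $m-2\sqrt T$. Divide by $b$, and use
$(b-1)m\le CT/L\le C\sqrt T$.
\end{proof}

\begin{lemm}\label{scalar}
A complete Ricci flow satisfies $R\ge-n/(2t)$. If also $R(g_0)\ge-K$ on
$B_0(y,\frac12)$, with $K\ge0$, then $R(y,t)\ge-K-C$ whenever
$\Theta(y,t)+\sqrt t\le c$.
\end{lemm}

\begin{proof}
Take $x_0=y$. By completeness, \eqref{standing} holds for some $\alpha$ and all
large $L$. The first claim, due to Chen \cite{Ch}, follows from Lemma
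\ref{riccati} with $G=-R$, $\kappa=2/n$ and $L\to\infty$.

For the second claim fix a large $L$. Solve $\Box u=0$ as in the last proof, with
initial data $u_0\ge0$ supported in $B_0(y,\frac12)$, such that
$|\nabla u_0|\le1$ and $u_0(y)=\frac14$. Put $\psi=12n(u+\eta)^{-2}$ and
$G=-R-K-\psi$. If $\eta>0$ is small, then $G\le0$ on $P_L$ at time zero. On
$P_{L/8}$ we have $|\nabla u|\le2$, so that $\Box\psi\ge-\frac2n\psi^2$. Hence
\[
\Box G\le-\tfrac2n(R^2-\psi^2)\le-\tfrac2nG^2\qquad\text{wherever } G>0 .
\]
Lemma \ref{riccati} gives $G(y,t)\le C/L^2\le1$. Finally, by Lemma \ref{heat},
$u(y,t)\ge\frac14-2\Theta(y,t)-C\sqrt t\ge\frac18$.
\end{proof}

\section{Local results on balls which are not collapsed}

For complete flows the next lemma follows from \cite{HP2} and \cite{Ch}. The
covering $\tilde V$ is not complete, so we include a proof. It follows Perelman
\cite[Section 10]{Pe}, with the reduced distance in place of the conjugate heat
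kernel. Cheng and Zhang \cite{ChZh} proved pseudolocality under the assumption
that the flow is $\mathcal L$-complete. Here Lemma \ref{distance} takes the place
of that assumption.

\begin{lemm}\label{pseudo}
Let $(M,g(t))_{t\in[0,T]}$ be a Ricci flow with $B_t(x_0,r)\Subset M$ for all
$t$. Assume that $|\Rm(g_0)|\le r^{-2}$ on $B_0(x_0,r)$, and that the injectivity
radius of $g_0$ at $x_0$ is at least $r$. Then $|\Rm|\le Cr^{-2}$ on
$B_t(x_0,cr)$ for all $t\le\min(T,c^2r^2)$.
\end{lemm}

\begin{proof}
Chen's theorem \cite[Theorem 3.1]{Ch} includes the following statement. If
$B_t(x_0,1)\Subset M$, $|\Rm(g_0)|\le1$ on $B_0(x_0,1)$, and $|\Rm|\le1/t$ on
$B_t(x_0,1)$ for all $t$, then $|\Rm|\le C$ on $B_t(x_0,\frac12)$. By scaling, it
is therefore enough to find $k=k(n)$ such that $|\Rm|\le1/t$ on $B_t(x_0,1)$
whenever $r=k^2$ and $T\le1$.

Suppose that there is a counterexample for each of a sequence of values
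$k\to\infty$. Decrease $T$ to the first time at which $t|\Rm|=1$ at some point
$x_1$ with $d_t(x_1)\le1$. Then \eqref{standing} holds with $\alpha=1$ and
$L=k^2/2$. By Lemma \ref{riccati}, $R\ge-Ck^{-4}$ on $P_{L/2}$.

\emph{Step 1: choice of a point.} Start with $(x_1,t_1)=(x_1,T)$, and write
$Q_j=|\Rm|(x_j,t_j)$. If there is a point $(x,t)$ with
\[
t\le t_j,\qquad d_t(x)\le d_{t_j}(x_j)+kQ_j^{-1/2},\qquad
|\Rm|(x,t)>\max(4Q_j,1/t),
\]
call it $(x_{j+1},t_{j+1})$. These points lie in the compact set $P_{1+2k}$, so
the process stops at some $(\bar x,\bar t)$, with curvature $Q\ge1/\bar t$. For
$t\in[\bar t-\frac1{2Q},\bar t]$ we then have $|\Rm|\le4Q$ wherever
$d_t\le d_{\bar t}(\bar x)+kQ^{-1/2}$. By \cite[Lemma 8.3(b)]{Pe}, distances from
$x_0$ grow by at most $CQ^{-1/2}$ as we go backwards through this interval. Hence
\begin{equation}\label{pick}
|\Rm|\le4Q\quad\text{on }
B_{\bar t}(\bar x,\tfrac k2Q^{-1/2})\times[\bar t-\tfrac1{2Q},\bar t].
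\end{equation}

\emph{Step 2: the reduced distance.} For $\tau\in(0,\bar t]$ consider curves
$\gamma:[0,\tau]\to M$ with $\gamma(0)=\bar x$ and
$(\gamma(s),\bar t-s)\in P_{L/8}$. Put
\[
\mathcal L(\gamma)=\int_0^\tau\sqrt s\,(|\gamma'|^2+R)\,ds,\qquad
\ell(x,\tau)=\frac1{2\sqrt\tau}\inf_{\gamma(\tau)=x}\mathcal L(\gamma).
\]
If $\mathcal L(\gamma)\le3k$, then $\int(|\gamma'|+\sqrt{R_+})\le C\sqrt k$ by
the Cauchy--Schwarz inequality. By Lemma \ref{distance}, such a curve stays in
$P_{Ck}$, which is well inside $P_{L/8}$. So on the open set
$\{2\sqrt\tau\,\ell<3k\}$ minimisers exist and can be varied freely. The
arguments of \cite[Section 7]{Pe} involve only variations of minimisers (see also
\cite[Chapters 6 and 7]{MT}). They give the following on this set.
\begin{itemize}
\item[(i)] $\inf\ell(\cdot,\tau)\le n/2$.
\item[(ii)] $\ell$ is locally Lipschitz, and
$\tau(2\Delta\ell-|\nabla\ell|^2+R)+\ell-n\le0$ weakly.
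\item[(iii)] Along a minimiser with $v=\lim_{s\to0}\sqrt s\,\gamma'(s)$, the
product of $(4\pi\tau)^{-n/2}e^{-\ell}$ and the Jacobian of the
$\mathcal L$-exponential map is non-increasing in $\tau$, and is at most
$\pi^{-n/2}e^{-|v|^2}$.
\end{itemize}

\emph{Step 3: the reduced volume at time zero.} Take $\tau=\bar t$, and put
$w=e^{-\ell/2}\le2$ and $h=(w-e^{-k/2})_+$. The function $h$ is Lipschitz, has
compact support in $B_0(x_0,Ck)$, and by (i) is not identically zero. By (ii),
\[
-4\tau\Delta w\le f(w),\qquad\text{where } f(w)=w(\log w^2+n+Ck^{-4}).
\]
The function $f$ is decreasing on some interval $(0,c]$, and $f'\le C$ on
$(0,2]$. Hence $f(w)\le f(h)+Ce^{-k/2}h$ wherever $h>0$. Testing with $h$ gives
\begin{equation}\label{upper}
\int\big(4\tau|\nabla h|^2-h^2\log h^2-nh^2\big)\,dV_0\le o(1)\,m,
\qquad m=\int h^2\,dV_0 .
\end{equation}
In normal coordinates on $B_0(x_0,Ck)$, the metric $g_0$ is
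$(1+o(1))$-bi-Lipschitz to the Euclidean metric. So the isoperimetric inequality
holds there with an almost Euclidean constant. Symmetrisation and the Euclidean
logarithmic Sobolev inequality show that the left side of \eqref{upper} is at
least $m\big(\log((4\pi\tau)^{n/2}/m)-o(1)\big)$. Therefore
\begin{equation}\label{redvol}
(4\pi\bar t)^{-n/2}\int_{\{\ell<k\}}e^{-\ell}\,dV_0
\ge(4\pi\bar t)^{-n/2}m\ge1-o(1).
\end{equation}

\emph{Step 4: rescaling.} Rescale so that $Q=1$, and fix a large $K$. Consider
the minimisers which end in the domain of integration in \eqref{redvol} and have
$|v|\le K$. Let $E_K$ be the set of their positions at $\tau=\frac14$. By
\eqref{pick}, Shi's derivative estimates and the geodesic equation, they remain
in $B_{\bar t}(\bar x,C(n,K))$ for $\tau\le\frac14$. By (iii) and \eqref{redvol},
at $\tau=\frac14$ we have
\begin{equation}\label{small}
\int_{E_K}(4\pi\tau)^{-n/2}e^{-\ell}\,dV
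\ge1-o(1)-\int_{|v|>K}\pi^{-n/2}e^{-|v|^2}dv .
\end{equation}
Since $\ell\ge-1$, a ball of fixed radius about $\bar x$ has volume bounded from
below. By \cite{CGT} and Hamilton's compactness theorem \cite{Ha95}, a
subsequence converges to a complete flow of bounded curvature, with $|\Rm|=1$ at
the base point.

The minimisers above are competitors for the reduced distance of the limit, so
that distance is at most $\ell+o(1)$ on $E_K$. Letting $k\to\infty$ and then
$K\to\infty$ in \eqref{small}, we find that the limit has reduced volume at least
$1$ at $\tau=\frac14$. A complete flow of bounded curvature with this property is
flat \cite[Chapter 7]{MT}. This is a contradiction.
\end{proof}

\section{Failure of local results for incomplete flows with small scalar
curvature}\label{example}

Simon's theorem does not assume completeness, so it is natural to ask whether
Theorem \ref{cone}(b) holds with $R$ in place of $\Ric$. For $n=2$ the two
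hypotheses are the same. In all other dimensions the answer is no, even for a
two-sided bound on a ball which is not collapsed.

\begin{theo}
Let $n\ge3$ and $\delta\in(0,1)$. There is a smooth Ricci flow on the Euclidean
ball $B_2(0)\subset\mathbb R^n$, defined for $t\in[0,\delta]$, such that $g_0$ is
$\delta$-close to the Euclidean metric in $C^2$, $|R|\le\delta$ everywhere, and
\[
\sup_{B_\delta(0)\times[0,\delta]}|\Rm|>1/\delta .
\]
\end{theo}

\begin{proof}
By taking products with a flat factor we may assume that $n=3$. We construct a
steady soliton outside a tiny obstacle, modelled on the potential flow of a fluid
past it. Fix $\lambda=3/\delta$ and $\kappa>0$ with $21\kappa^2\le\delta$. In
this proof, constants may depend on $\delta$.

\emph{Step 1: the equations.} We identify vectors in the plane with complex
numbers, and write $z=x+iy$ and $Dw=w_x+iw_y$. The symbols $\Delta$, $\dv$ and
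$\cdot$ refer to the Euclidean metric. Consider
\[
g=\gamma+e^{2w}d\theta^2,\qquad \gamma=e^{2a}|dz|^2,\qquad Y=e^{-2a}Dw+Z,
\]
where $a$, $w$ and the plane vector field $Z$ depend only on $z$. If
$\Ric+\frac12\mathcal L_Yg=0$, and $\Phi_t$ is the flow of $Y$, then $\Phi_t^*g$
is a Ricci flow. By the formulae for warped products, this equation says that
$\Delta_\gamma w=Z\cdot Dw$ and
$\Ric_\gamma-dw\otimes dw+\frac12\mathcal L_Z\gamma=0$. Equivalently,
\begin{equation}\label{soliton}
\begin{gathered}
\Delta w=e^{2a}Z\cdot Dw,\qquad 2\partial_{\bar z}Z=e^{-2a}(Dw)^2,\\
2\Delta a=e^{2a}(\dv Z+2Z\cdot Da)-|Dw|^2 .
\end{gathered}
\end{equation}
In that case
\begin{equation}\label{R}
R=-\dv_gY=-\dv Z-2Z\cdot D(a+w)-e^{-2a}|Dw|^2 .
\end{equation}

\emph{Step 2: the profile.} For $m\ge1$ put
\[
F_m(z)=\frac\kappa m\int_{-m}^0\frac{ds}{z-s},\qquad
F=F_1=\kappa\log\Big(1+\frac1z\Big),
\]
and let $K=[-m-\eta,\eta]\times[-\eta,\eta]$. Choose $\eta>0$ so small that
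$\kappa\log(1/(\sqrt2\eta))>\lambda$. Then the vector field $\bar F-\lambda$
points strictly out of $K$ along each of the four closed sides. Indeed,
$\re F>\lambda$ on the right side, $\re F<0$ on the left side, and $\im\bar F$
has the sign of $y$. Next choose $m$ so large that $2\lambda|F_m|\le\kappa^2$
outside $K$. This is possible since $|F_m|=O(m^{-1}\log m)$ there.

Both $F^2$ and $F-F_m$ are $O(|z|^{-2})$. So outside $[-m,0]$ they have
holomorphic primitives $H_1$ and $H_2$ which vanish at infinity. Put
\[
W=\kappa\int_{-1}^0\log|z-s|\,ds,\qquad V=-i\im H_1+\lambda H_2,
\]
and modify both inside $K$ so that they are smooth on $\mathbb C$. Outside the
interior of $K$ we have
\begin{equation}\label{profile}
\begin{gathered}
\Delta W=0,\qquad DW=\bar F,\qquad 2\partial_{\bar z}V=\bar F^2,\\
\dv V=-\re F^2+2\lambda\re(F-F_m).
\end{gathered}
\end{equation}

\emph{Step 3: the exact solution.} For small $\ep>0$ put $p=(DW)(z/\ep)$ and
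$q=\ep V(z/\ep)$. On the disc $\{|z|<20\}$ we look for $a$ and
\[
w=\ep W(z/\ep)+\omega,\qquad Z=-\lambda+q+\zeta
\]
which satisfy the last equation of \eqref{soliton}, together with
\begin{equation}\label{pert}
\Delta\omega=e^{2a}Z\cdot Dw,\qquad
2\partial_{\bar z}\zeta=e^{-2a}(Dw)^2-p^2 .
\end{equation}
By \eqref{profile}, this system agrees with \eqref{soliton} outside $\ep K$. Its
principal linear part is
\[
(\omega,\zeta,a)\mapsto\big(\Delta\omega+\lambda\omega_x,\
2\partial_{\bar z}\zeta,\ 2\Delta a+2\lambda a_x-\dv\zeta\big).
\]
The Dirichlet problem and the Cauchy transform provide a bounded right inverse
from $(L^4)^3$ to $X=W^{2,4}\times W^{1,4}\times W^{2,4}$. Note that $X$ embeds
in $C^{1,1/2}\times C^{0,1/2}\times C^{1,1/2}$.

We have $|q|\le C\ep$ and $|p|+|Dq|\le C\ep/(\ep+|z|)$, so $p$, $p^2$ and $Dq$
are $O(\ep^{1/2})$ in $L^4$. The remaining terms of the system are therefore
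$O(\ep^{1/2})$ in $L^4$ at the origin of $X$. On the ball of radius $s\le1$ in
$X$ they have Lipschitz constant $O(\ep^{1/2}+s)$. The contraction principle
gives a solution of norm $O(\ep^{1/2})$, which is smooth by interior regularity.

Since $\|p\|_{C^{0,1/4}}=O(\ep^{-1/4})$, the right side of the second equation
in \eqref{pert} is $O(\ep^{1/4})$ in $C^{0,1/4}$. The interior Schauder estimate
then shows that $\zeta\to0$ in $C^1(\{|z|\le10\})$ as $\ep\to0$. So on
$\{|z|\le10\}\setminus\ep K$, \eqref{R} and \eqref{profile} give
\[
R=\re F^2-|F|^2+2\lambda\re F_m+o(1)=-2(\im F)^2+2\lambda\re F_m+o(1),
\]
where $F$ and $F_m$ are evaluated at $z/\ep$. As $|\im F|\le\pi\kappa$, we obtain
$|R|\le21\kappa^2\le\delta$ for small $\ep$. Moreover $Y=p-\lambda+o(1)$
uniformly. The metric $g$ converges to the Euclidean metric uniformly, and by
interior estimates the convergence is smooth away from $z=0$.

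\emph{Step 4: the flow.} Let $B$ be the Euclidean ball of radius $2$ about
$x_0=(3,0,0)$. For small $\ep$ the field $Y$ points strictly out of $\ep K$, so
trajectories starting in $B$ never meet $\ep K\times\mathbb R$. Since
$Y=-\lambda+o(1)$ for $|z|\ge1$, they stay in $\{|z|<10\}$ for
$t\le3/\lambda=\delta$. Thus $g(t)=\Phi_t^*g$ is a smooth Ricci flow on
$B\times[0,\delta]$, with the required bounds on $g_0$ and $R$.

Suppose that $|\Rm|\le1/\delta$ on $B_\delta(x_0)\times[0,\delta]$ for a sequence
$\ep\to0$. Then the metrics $g(t)$ are uniformly equivalent there. So for some
$r_0\in(0,1)$ independent of $\ep$, the $g(t)$-ball of radius $r_0$ about $x_0$
is compactly contained in $B$. The map $\Phi_t$ takes it onto the $g$-ball of
radius $r_0$ about $\Phi_t(x_0)$, which must therefore miss
$\ep K\times\mathbb R$. But for $t=(3-r_0/2)/\lambda$ the point $\Phi_t(x_0)$
tends to $(r_0/2,0,0)$, while $0\in\ep K$. This is a contradiction.
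\end{proof}

\end{document}
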